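# A doubling proof of the firefighter lower bound on Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amir, Baldasso and Kozma proved that $o(n^{d-2})$ firefighters per round cannot contain every fire on a Cayley graph of growth at least $n^d$. We give a self-contained proof consisting of one union bound and a one-line induction. It uses no isoperimetric inequality. The same argument shows that the stretched exponential containment threshold of every Cayley graph equals its lower growth exponent. For Grigorchuk's group, this answers a question of the same authors.

## 1. Introduction

Let $G$ be an infinite group with a finite symmetric generating set $S$. We identify $G$ with its Cayley graph, in which $x$ is adjacent to $xs$ for $s\in S$. Let $B_r$ be the ball of radius $r$ about the identity, and let $v(r)=|B_r|$.

Hartnell's firefighter game [9] is played with a sequence $f(1),f(2),\dots$ of nonnegative integers. Initially a finite set $K_0$ is burning. In round $n$, at most $f(n)$ vertices that are not burning become protected, and then the fire spreads to all its unprotected neighbours. Burning and protected vertices stay so forever. The fire is *contained* if only finitely many vertices ever burn. The graph has *$f$-containment* if every finite initial fire can be contained.

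We give a new proof of the following theorem.

**Theorem 1** (Amir–Baldasso–Kozma [1, Theorem 1]). *Let $d\ge2$, and suppose that $v(n)\succeq n^d$, that is, $v(n)\ge cn^d$ for some $c>0$ and all $n\geq 1$. Then $G$ does not have $f$-containment for any $f(n)=o(n^{d-2})$.*

### Previous work

Develin and Hartke [6] conjectured Theorem 1 for $\mathbb Z^d$. The exponent is sharp: if $v(n)=O(n^d)$, then $O(n^{d-2})$ firefighters suffice, by Dyer, Martínez-Pedroza and Thorne [7].

To my knowledge, the only previous proof of Theorem 1 is the one in [1]. The later strengthening by Amir, Baldasso, Gerasimova and Kozma [2] uses that proof as an input. It has three steps.

1. Quote the isoperimetric theorem of Coulhon and Saloff-Coste [5], which turns the growth hypothesis into $|\partial A|\ge c'|A|^{(d-1)/d}$ for all finite sets $A$.
2. Deduce the recursion $k_{n+1}\ge k_n+c'k_n^{(d-1)/d}-o(n^{d-1})$ for the size $k_n$ of the fire.
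3. Analyse this nonlinear recursion by comparing it with $((n+a)/b)^d$, for suitably chosen $a$ and $b$.

For faster growth, the following was known.

- If $v(n)\succeq e^{n^\alpha}$ with $0<\alpha<1$, then $e^{n^\beta}$ firefighters do not suffice for $\beta<\alpha/(1+\alpha)$. For Grigorchuk's group they do not suffice for $\beta<1/2$. Both results are in [1].
- Amir and Yang [3] showed that the critical $\beta$ equals the growth exponent for a family of permutation wreath products.
- For exponential growth, Lehner [10] showed that the critical exponential rate of $f$ equals the growth rate.

### What is new

We replace all three steps by a direct comparison of the fire at times $n$ and $2n$. This proves the following explicit criterion, which applies at every growth rate. Put
$$F(n)=f(1)+\dots+f(n).$$

**Theorem 2.** *Let $N\ge1$ be an integer, and suppose that*
$$8n\,F(4n)\le v(n)\qquad\text{for all } n\ge N .$$
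*Then no initial fire with more than $2N\,F(2N)$ vertices can be contained.*

Section 2 contains the entire proof of Theorems 1 and 2 and uses no outside result. Section 3 records further consequences.

Two ideas are borrowed. Averaging over translations by the elements of a ball is the idea behind the Coulhon–Saloff-Coste inequality [5]. Here it is applied to the paths along which the fire travels, and no boundary is estimated. Exhibiting more paths than the firefighters can block is a device used in [2] for direct products and wreath products.

## 2. The proof

Fix a nonempty initial fire and any play of the game. Let $K_n$ and $P_n$ be the sets of burning and protected vertices after round $n$. Both increase with $n$, and $|P_n|\le F(n)$. These sets are not random: probability is used below only for counting.

**Lemma 3.** *For all integers $n,r\ge1$,*
$$1\le \frac{r\,F(n+r)}{|K_n|}+\frac{|K_{n+r}|}{v(r)} .$$

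*Proof.* Choose $x\in K_n$ and $g\in B_r$ independently and uniformly at random.

First condition on $g$, and write $g=s_1\cdots s_\ell$ with $s_i\in S$ and $\ell\le r$. If none of the vertices
$$xs_1,\quad xs_1s_2,\quad\dots,\quad xs_1\cdots s_\ell$$
lies in $P_{n+r}$, then the fire runs from $x$ along this path, one step per round, and so $xg\in K_{n+r}$. Each of these $\ell$ vertices is uniformly distributed on a translate of $K_n$, so it lies in $P_{n+r}$ with probability at most $F(n+r)/|K_n|$. By the union bound,
$$\mathbb P(xg\notin K_{n+r})\le \frac{r\,F(n+r)}{|K_n|}.\tag{1}$$

Now condition on $x$ instead. Then $xg$ is uniformly distributed on the $v(r)$ vertices of $xB_r$, so
$$\mathbb P(xg\in K_{n+r})\le \frac{|K_{n+r}|}{v(r)}.\tag{2}$$
Add (1) and (2). $\square$

*Proof of Theorem 2.* The inequality
$$|K_n|\ge 2n\,F(2n)\tag{3}$$
holds for $n=N$, because $K_N\supseteq K_0$. If it holds for some $n\ge N$, then Lemma 3 with $r=n$ gives
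$$|K_{2n}|\ \ge\ \tfrac12v(n)\ \ge\ 4n\,F(4n),\tag{4}$$
so it holds for $2n$. Hence (4) holds for $n=N,2N,4N,\dots$. Since $v(n)\to\infty$, the fire is not contained. $\square$

*Proof of Theorem 1.* If $f(n)=o(n^{d-2})$, then $F(n)=o(n^{d-1})$. Thus $8nF(4n)=o(n^d)$, which is at most $v(n)$ for all large $n$. Apply Theorem 2. $\square$

## 3. Further consequences

### 3.1. The threshold at any growth rate

Up to the constants, Theorem 2 has a converse on every Cayley graph. This is the known strategy of protecting a distant sphere [6, 7], which we include for completeness.

**Proposition 4.** *If $nF(n)\ge v(3n)$ for infinitely many $n$, then $G$ has $f$-containment.*

*Proof.* Choose such an $n$ with $K_0\subseteq B_n$. During the first $n$ rounds the fire stays inside $B_{2n}$. One of the $n$ spheres of radii $2n+1,\dots,3n$ has at most $v(3n)/n\le F(n)$ vertices. Protect all of that sphere during the first $n$ rounds. The fire cannot cross it. $\square$

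The next corollary improves the exponent $\alpha/(1+\alpha)$ of [1] to the optimal value $\alpha$. It extends the equality of containment and growth exponents, found in [3] for special groups, to all finitely generated infinite groups.

**Corollary 5.** *Let*
$$\alpha=\liminf_{n\to\infty}\frac{\log\log v(n)}{\log n}.$$

*(a) If $0<\beta<\alpha$, then $G$ does not have $f$-containment for any $f(n)=O(e^{n^\beta})$.*

*(b) If $\beta>\alpha$, then $G$ has $f$-containment for $f(n)=\lceil e^{n^\beta}\rceil$.*

*Proof.* In each case choose $\gamma$ strictly between $\alpha$ and $\beta$.

(a) For all large $n$ we have $v(n)\ge e^{n^\gamma}$, while
$$8nF(4n)=O\big(n^2e^{(4n)^\beta}\big)=o\big(e^{n^\gamma}\big).$$
Apply Theorem 2.

(b) There are infinitely many $m$ with $v(m)\le e^{m^\gamma}$. For each sufficiently large such $m$, the integer $n=\lfloor m/3\rfloor$ satisfies
$$v(3n)\le e^{(3n+2)^\gamma}\le e^{n^\beta}\le nF(n).$$
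Apply Proposition 4. $\square$

For the first Grigorchuk group, the upper bound of Bartholdi [4] and the lower bound of Erschler and Zheng [8] give
$$\lim_{n\to\infty}\frac{\log\log v(n)}{\log n}=\alpha_0=\frac{\log2}{\log\lambda_0}\approx0.7674,$$
where $\lambda_0$ is the positive root of $X^3-X^2-2X-4$. By Corollary 5, its critical containment exponent is exactly $\alpha_0$.

Amir, Baldasso and Kozma [1] asked whether this group has $f$-containment for some $f(n)=O(e^{n^{1/2}})$, or for some $f(n)=O(e^{n^{1/2+\varepsilon}})$ with $\varepsilon>0$ arbitrarily small. Since $\alpha_0>1/2$, the answer to both questions is no.

For exponential growth, Theorem 2 gives an exponential lower bound, but it does not recover Lehner's exact rate [10].

### 3.2. Almost everything burns

The paper [2] shows that, in polynomial growth of degree $d$, $o(n^{d-2})$ firefighters cannot even save a positive proportion of the graph. Its proof combines the argument of [1] with a second isoperimetric inequality, relative to balls. This result also follows directly from (1).

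**Corollary 6.** *Suppose that $cn^d\le v(n)\le Cn^d$ for all $n\ge1$, where $d\ge2$ and $c,C>0$. Let $f(n)=o(n^{d-2})$. Then for every sufficiently large initial fire and every play,*
$$|B_n\setminus K_{4n}|=o(v(n)).$$

*Proof.* Take $N$ and $K_0$ as in Theorem 2, and let $n\ge2N$ be so large that $K_0\subseteq B_n$. Choose $m\in\{N,2N,4N,\dots\}$ with $2m\le n<4m$. By (4),
$$|K_n|\ge \tfrac12v(m)\ge\tfrac c2\,(n/4)^d .$$
Every $x\in K_n$ lies in $B_{2n}$, so $xB_{3n}\supseteq B_n$. Therefore (1) with $r=3n$ gives
$$\frac{|B_n\setminus K_{4n}|}{v(3n)}\le\mathbb P(xg\notin K_{4n})\le\frac{3n\,F(4n)}{|K_n|}\longrightarrow0 .$$
Since $v(3n)=O(v(n))$, the claim follows. $\square$
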